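\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
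\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Incompressible flows with a viscosity vanishing at vacuum]
{Existence of global weak solutions for incompressible flows with a viscosity vanishing at vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two large data existence theorems for inhomogeneous incompressible fluids whose viscosity vanishes together with the density. The first concerns a liquid with a free surface, without surface tension, which initially fills an arbitrary open set. It holds with arbitrarily small linear and quadratic friction, for stresses of growth $p>d$ and, in the plane, for stresses which exceed the Newtonian one by a power of a logarithm. Its main tool is an estimate for the logarithm of the distance to the vacuum, which shows that the liquid occupies an open set at all times. The second concerns Newtonian fluids. It needs no friction and requires only that the reciprocal of the initial viscosity belongs to $L^{d/2}$.
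\end{abstract}

\keywords{Existence of weak solutions, degenerate viscosity, vacuum, free boundary problem, generalized Newtonian fluids}
\subjclass[2020]{35Q35, 35R35, 76D03, 76A05}

\maketitle

\section{Introduction}

This paper is concerned with the global solvability of the system
\begin{equation}\label{sys}
\begin{aligned}
\partial_t(\rho\bv)+\Div(\rho\bv\otimes\bv)-\Div\big(\mu(\rho)\bS(\bD\bv)\big)+\nabla\pi
 &=\rho\ff-r_0\bv-r_1\rho|\bv|\bv\,,\\
\partial_t\rho+\Div(\rho\bv)=0\,,\qquad \Div\bv&=0
\end{aligned}
\end{equation}
in $(0,T)\times\Omega$, with the no-slip condition on $\partial\Omega$ and initial values $\rho_0$ and $\rho_0\bv_0$ for the density and the momentum. The domain $\Omega\subseteq\R^d$, $d\ge2$, is bounded and $T>0$ is arbitrary. The unknowns are the density $\rho\ge0$, the velocity $\bv$ and the pressure $\pi$. We write $\bD\bv$ for the symmetric part of $\nabla\bv$ and $\ff$ for the body force, and $r_0,r_1\ge0$ are friction coefficients. We are interested in viscosities with
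\[
\mu(0)=0\,,
\]
so that the vacuum $\{\rho=0\}$ transmits no viscous stress. Besides the Newtonian law $\bS(\bD)=\bD$, typical constitutive relations are
\begin{equation}\label{ex}
\bS(\bD)=(1+|\bD|^{p-2})\bD\,,\qquad \bS(\bD)=\log^a(e+|\bD|)\,\bD\,.
\end{equation}
If $\rho_0$ is the characteristic function of a set, then \eqref{sys} is a free boundary problem for a viscous liquid without surface tension (cf.~Remark~\ref{rem:fb}).

Global weak solutions for inhomogeneous Newtonian fluids were constructed by Kazhikhov \cite{Ka}, by Simon \cite{Si} in the presence of vacuum, and by Lions \cite[Ch.~2]{Li} for density-dependent viscosities. We refer to \cite{FR}, \cite{FMR} for generalized Newtonian fluids and to \cite{NP}, \cite{Ab} for immiscible fluids. In all of these works the viscosity coefficient is bounded away from zero. This also applies to the results on drops in vacuum in \cite{DM}, \cite{PT}, where the vacuum has the same viscosity as the liquid. For a liquid with a genuine free surface one has solutions for short times or small data (cf.~\cite{So}, \cite{Be}, \cite{GT}), and the surface can touch itself in finite time (cf.~\cite{CCFGG}, \cite{CS}). Degenerate viscosities are better understood for compressible fluids. Bresch and Desjardins \cite{BD} obtained global weak solutions with the help of the two friction terms in \eqref{sys}, which were later removed (cf.~\cite{VY}, \cite{BVY}). That theory rests on an entropy controlling $\nabla\sqrt\rho$ or a similar quantity. No such bound can hold for a density with jumps.

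To our knowledge, it has remained open whether the theory of global weak solutions for incompressible fluids extends to viscosities that vanish at vacuum, with or without friction. The difficulty is that the energy controls $\bD\bv$ only with the weight $\mu(\rho)$. This weight is unknown, it has no regularity, and no Muckenhoupt condition is known to be propagated. Hence neither Korn's inequality nor the transport theory of DiPerna and Lions \cite{DL} applies directly. In particular, approximate drops might break into ever finer pieces and converge to a mist, in which $\bD\bv$ has no meaning.

We give a positive answer in two situations. In Theorem~\ref{thm:fb} we solve the free boundary problem globally in time, for any open initial set, any $\bv_0\in L^2$ and any $r_0,r_1>0$. The result covers the first law in \eqref{ex} for $p>d$, and the second one for $d=2$ and $a>1$. The solution continues through self-contact and changes of topology, its formulation contains no defect measure or Young measure, and the liquid fills an open subset of space-time. In Theorem~\ref{thm:newton} we treat Newtonian fluids, with or without friction, and replace the lower bound for the viscosity in Lions' theorem by $1/\mu(\rho_0)\in L^{d/2}(\Omega)$. We do not settle the case of a vacuum of positive measure if the fluid is Newtonian or if friction is absent.

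The main new ingredient is an estimate for the logarithm of the distance from a liquid particle to the vacuum. The rate of change of this distance is determined by $\bD\bv$ in the largest ball around the particle that contains no vacuum, and in this ball the viscosity does not degenerate. Logarithmic estimates along trajectories go back to Crippa and De Lellis \cite{CDL}. The versions closest to ours are those in \cite{CC} and \cite{BCD}, where the full gradient is assumed to be in $L^p$, $p>d$, or in $L^{d,1}$ on the whole domain. We need no bound at all for the velocity in the vacuum.

\smallskip
\textit{Plan of the paper:} Section~\ref{sec:pre} contains the notation, the notion of solution and two auxiliary results. The vacuum set is studied in Section~\ref{sec:vac}, and the weak stability of the kinetic energy and of the stress in Section~\ref{sec:stab}. We solve the free boundary problem in Section~\ref{sec:fb} and turn to Newtonian fluids in Section~\ref{sec:newton}.

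\section{Preliminaries}\label{sec:pre}

\subsection{Notation and function spaces}
We set $I:=(0,T)$ and $Q:=I\times\Omega$. No regularity of $\partial\Omega$ is assumed. Densities and velocities are extended by zero outside of $\Omega$. The $L^2$ scalar product in space is denoted by $\langle\cdot,\cdot\rangle$, and mean values by $\fint$. A \emph{rigid field} is an affine vector field with skew-symmetric gradient. The weak type estimate for the maximal operator $M$ implies Kolmogorov's inequality
\begin{equation}\label{kolm}
\int_\Omega (Mu)^{1/d}\,dx\le c\,\|u\|_{L^1(\R^d)}^{1/d}\,.
\end{equation}

We fix an integer $m>\frac d2+2$. The closures of $C^\infty_{0,\mathrm{div}}(\Omega):=\{\bw\in C_0^\infty(\Omega)^d\mid\Div\bw=0\}$ in $L^2$ and in $W^{m,2}$ are called $H$ and $V$. Elements of $V$ belong to $C^2(\R^d)$ and vanish outside of $\Omega$ together with their gradients. Thus every $\bv\in L^2(I;V)$ has a flow $X$, defined by
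\[
X(t,y)=y+\int_0^t\bv(s,X(s,y))\,ds\,.
\]
Each $X(t,\cdot)$ is a measure preserving bi-Lipschitz map of $\R^d$ which is the identity outside of $\Omega$. For a given $\rho_0\in L^\infty(\Omega)$ we put
\[
\rho[\bv](t):=\rho_0\circ X(t,\cdot)^{-1}\,.
\]
This function solves the continuity equation in $I\times\R^d$. Moreover,
\begin{equation}\label{flowcont}
\bv^k\wto\bv\ \text{ in }L^2(I;V)\qquad\Longrightarrow\qquad \rho[\bv^k]\to\rho[\bv]\ \text{ in }C^0(\overline I;L^2(\Omega))\,.
\end{equation}
Indeed, the flows and their inverses converge uniformly by Gronwall's lemma and the Arzel\`a--Ascoli theorem. This proves \eqref{flowcont} for $\rho_0\in C_0^\infty(\Omega)$, and the general case follows by density, since the flows preserve measure.

For $p\ge2$ and $a\ge0$ we use the N-function
\[
\Phi(s):=s^p\log^a(e+s)\,.
\]
Both $\Phi$ and its conjugate $\Phi^*$ satisfy the $\Delta_2$-condition, and $\Phi^*(\Phi(s)/s)\le\Phi(s)$. Hence the Orlicz space $L^\Phi$ is reflexive with dual $L^{\Phi^*}$, and mollifications converge in it. On bounded sets we have $L^q\subseteq L^\Phi\subseteq L^p$ for all $q>p$.

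\subsection{The stress tensor and weak solutions}
The following assumption is in force throughout the paper.

\begin{assumption}\label{ass}
The function $\mu:[0,\infty)\to[0,\infty)$ is continuous, $r_0,r_1\ge0$, $0\le\rho_0\in L^\infty(\Omega)$, $\bv_0\in L^2(\Omega)$ and $\ff\in L^2(Q)$. For some $p\ge2$, $a\ge0$ and $c>0$ the map $\bS:\R^{d\times d}_{\mathrm{sym}}\to\R^{d\times d}_{\mathrm{sym}}$ satisfies:
\begin{enumerate}
\item[\rm(S.1)] $\bS$ is continuous and $\bS(\mathbf 0)=\mathbf 0$.
\item[\rm(S.2)] $|\bS(\bD)|\le c\,\big(1+|\bD|^{p-1}\log^a(e+|\bD|)\big)$.
\item[\rm(S.3)] $\bS(\bD):\bD\ge c^{-1}\Phi(|\bD|)-c$.
\item[\rm(S.4)] $(\bS(\bD_1)-\bS(\bD_2)):(\bD_1-\bD_2)>0$ whenever $\bD_1\ne\bD_2$.
\end{enumerate}
\end{assumption}

It follows that $\bS(\bD):\bD\ge0$ and
\begin{equation}\label{dual}
\Phi^*(|\bS(\bD)|)\le c\,\big(1+\Phi(|\bD|)\big)\,.
\end{equation}
For the free boundary problem we will require in addition that
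\begin{equation}\label{growth}
p>d\,,\qquad\text{or}\qquad p=d\ \text{ and }\ a>d-1\,.
\end{equation}

\begin{definition}\label{def}
A pair $(\rho,\bv)$ is a weak solution of \eqref{sys} if the following holds.
\begin{enumerate}
\item[\rm(i)] We have $0\le\rho\in L^\infty(Q)\cap C^0(\overline I;L^2(\Omega))$, $\rho(0)=\rho_0$, $\bv\in L^2(I;H)$, $\sqrt\rho\,\bv\in L^\infty(I;L^2(\Omega))$, and $\partial_t\rho+\Div(\rho\bv)=0$ in $\mathcal D'(I\times\R^d)$.
\item[\rm(ii)] There is an open set $U\subseteq I\times\R^d$ such that $\mu(\rho)=0$ a.e.~in $Q\setminus U$, the distribution $\bD\bv$ belongs to $L^1_{\mathrm{loc}}(U)$, and $\mu(\rho)\Phi(|\bD\bv|)\in L^1(Q\cap U)$. Terms with the factor $\mu(\rho)$ are set to zero outside of $U$.
\item[\rm(iii)] For all $\bphi\in C_0^\infty([0,T)\times\Omega)^d$ with $\Div\bphi=0$,
\begin{equation}\label{weak}
\begin{aligned}
&\int_Q-\rho\bv\cdot\partial_t\bphi+\big(\mu(\rho)\bS(\bD\bv)-\rho\bv\otimes\bv\big):\bD\bphi\,dx\,dt\\
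&\qquad=\int_Q\big(\rho\ff-r_0\bv-r_1\rho|\bv|\bv\big)\cdot\bphi\,dx\,dt+\langle\rho_0\bv_0,\bphi(0)\rangle\,.
\end{aligned}
\end{equation}
\item[\rm(iv)] For a.e.~$t\in I$,
\begin{equation}\label{energy}
\begin{aligned}
&\frac12\int_\Omega(\rho|\bv|^2)(t)\,dx+\int_0^t\!\!\int_\Omega\mu(\rho)\bS(\bD\bv):\bD\bv+r_0|\bv|^2+r_1\rho|\bv|^3\,dx\,ds\\
&\qquad\le\frac12\int_\Omega\rho_0|\bv_0|^2\,dx+\int_0^t\langle\rho\ff,\bv\rangle\,ds\,.
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

\subsection{Auxiliary results}
We need two inequalities of Sobolev--Korn type. The second one is Calder\'on's embedding \cite{Ca} for the symmetric gradient.

\begin{lemma}\label{lem:korn}
Let $B\subseteq\R^d$ be a ball and $\bw\in C^1(\overline B)^d$. The following holds with constants independent of $B$ and $\bw$.
\begin{enumerate}
\item[\rm(i)] There is a rigid field $\br$ with $\|\bw-\br\|_{L^2(B)}\le c\,\|\bD\bw\|_{L^{2d/(d+2)}(B)}$.
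\item[\rm(ii)] If \eqref{growth} holds, there is a rigid field $\br$ with
\[
\max_{\overline B}|\bw-\br|\le c\,\Big(\int_B1+\Phi(|\bD\bw|)\,dx\Big)^{1/d}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Reshetnyak's representation formula \cite{Re} there is a rigid field $\br$ with
\begin{equation}\label{riesz}
|\bw(y)-\br(y)|\le c(d)\int_B\frac{|\bD\bw(z)|}{|z-y|^{d-1}}\,dz\,,\qquad y\in B\,.
\end{equation}
For $d\ge3$, assertion (i) follows from the Hardy--Littlewood--Sobolev inequality. For $d=2$ it is the Sobolev--Poincar\'e inequality in the space $LD$ (cf.~\cite[Ch.~II]{Te}), which is invariant under scaling.

To prove (ii), let $E_k:=\{z\in B\mid 2^k<|\bD\bw(z)|\le2^{k+1}\}$, $k\ge0$. Since $\int_E|z-y|^{1-d}\,dz\le c\,|E|^{1/d}$ for every measurable set $E$, the integral in \eqref{riesz} is at most $c\,|B|^{1/d}+c\sum_k2^k|E_k|^{1/d}$. H\"older's inequality gives
\[
\sum_k2^k|E_k|^{\frac1d}\le\Big(\sum_k\Phi(2^k)|E_k|\Big)^{\frac1d}\Big(\sum_k\Big(\frac{2^{kd}}{\Phi(2^k)}\Big)^{\frac1{d-1}}\Big)^{\frac{d-1}d}\,,
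\]
and the last series converges by \eqref{growth}.
\end{proof}

The next operator localizes solenoidal fields in a symmetric way. It plays the role of the local pressure of Wolf \cite{Wo}. For a related localization on the level of the curl see \cite{BDS}.

\begin{lemma}\label{lem:L}
Let $B$ be a ball and $\zeta\in C_0^\infty(B)$. There is a bounded symmetric operator $L$ on $L^2(B)^d$ such that $\Div L\bw=0$ and $\supp L\bw\subseteq\supp\zeta$ for all $\bw$, and
\begin{equation}\label{Lest}
\|L\bw-\zeta^2\bw\|_{W^{k+1,q}(B)}\le c\,\|\bw\|_{W^{k,q}(B)}\qquad\text{if }\Div\bw=0\,,
\end{equation}
for all integers $k\ge0$ and all $q\in[2,\infty)$, where $c=c(k,q,\zeta,B)$.
\end{lemma}

\begin{proof}
Let $G:=(1-\Delta)^{-1}$ on $\R^d$ and $\bW\bw:=\nabla\bw-(\nabla\bw)^\top$. We define
\[
L\bw:=-\Div\big(\zeta\,G(\zeta\,\bW\bw)\big)\,.
\]
This field is supported in $\supp\zeta$, and it is solenoidal because it is the divergence of a skew-symmetric tensor. The symmetry follows from $2\langle L\bw,\bz\rangle=\langle G(\zeta\bW\bw),\zeta\bW\bz\rangle$. We have $-G\Div\bW=1-G+G\nabla\Div$, and commuting with $\zeta$ lowers the order by one. Hence $L=\zeta^2+\zeta^2G\nabla\Div+L_1$ with a pseudodifferential operator $L_1$ of order $-1$. Choose $\tilde\zeta\in C_0^\infty(B)$ with $\tilde\zeta=1$ near $\supp\zeta$. Then $L\bw=L(\tilde\zeta\bw)$, so $L$ is bounded on $L^2(B)^d$, and for solenoidal $\bw$ we get
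\[
L\bw-\zeta^2\bw=\zeta^2G\nabla(\nabla\tilde\zeta\cdot\bw)+L_1(\tilde\zeta\bw)\,.
\]
Operators of order $-1$ map $W^{k,q}(\R^d)$ into $W^{k+1,q}(\R^d)$ (cf.~\cite[Ch.~VI]{St}). This proves \eqref{Lest}.
\end{proof}

\section{The vacuum set}\label{sec:vac}

In this section $F_0\subsetneq\Omega$ is an open set, $\rho_0:=\chi_{F_0}$, and $Z_0$ is the closure of $\Omega\setminus F_0$ in $\R^d$. Thus $Z_0$ is compact and non-empty, and $F_0=\Omega\setminus Z_0$. For $\bv\in L^2(I;V)$ with flow $X$ we set
\[
\delta[\bv](t,x):=\dist\big(x,X(t,Z_0)\big)\,.
\]
Then $\rho[\bv](t)$ is the characteristic function of $\{x\in\Omega\mid\delta[\bv](t,x)>0\}$. The following estimates use neither the momentum equation nor any bound for $\bv$ in the vacuum.

\begin{theorem}\label{thm:dist}
Let \eqref{growth} hold. Let $\bv\in L^2(I;V)$, $\rho:=\rho[\bv]$ and $\delta:=\delta[\bv]$ satisfy
\begin{equation}\label{K}
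\|\rho\bv\|_{L^\infty(I;L^2(\Omega))}+\int_Q\rho\,\Phi(|\bD\bv|)\,dx\,dt\le K\,.
\end{equation}
Then there is a constant $C=C(K,T,\Omega,p,a)$ such that for all $s,t\in\overline I$ and $r\in(0,1)$
\begin{equation}\label{layer}
\big|\{x\in\Omega\mid0<\delta(t,x)<r\}\big|\le\omega(r):=\big|\{y\in F_0\mid\dist(y,Z_0)<\sqrt r\}\big|+\frac{C}{|\log r|}
\end{equation}
and
\begin{equation}\label{holder}
\max_{x\in\overline\Omega}\big|\delta(t,x)^{1+\frac d2}-\delta(s,x)^{1+\frac d2}\big|\le C\,|t-s|^{1-\frac1d}\,.
\end{equation}
Moreover, $\omega(r)\to0$ as $r\to0$.
\end{theorem}

\begin{proof}
We abbreviate $u:=\rho\,\Phi(|\bD\bv|)$. If $\delta(t,x)>0$, then $\rho(t)=1$ at all points of the ball $B:=B_{\delta(t,x)}(x)$ which lie in $\Omega$. At its other points $\bv$ and $\nabla\bv$ vanish. Hence
\begin{equation}\label{inball}
\Phi(|\bD\bv(t)|)=u(t)\quad\text{and}\quad\bv(t)=(\rho\bv)(t)\qquad\text{in }B\,.
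\end{equation}
Almost every $t\in I$ is a Lebesgue point of $\bv:I\to V$. At such a time all trajectories are differentiable and $\partial_tX=\bv(t,X)$.

Fix $y\in F_0$ and let
\[
\ell(t):=\delta(t,X(t,y))=\min_{z\in Z_0}|X(t,y)-X(t,z)|\,.
\]
This function is positive. It is absolutely continuous, since $|\ell(t)-\ell(s)|\le2\int_s^t\|\bv\|_\infty$ for $s<t$. Let $t$ be a Lebesgue point of $\bv$ at which $\ell$ is differentiable. Let $z$ attain the minimum at this time, and put $x:=X(t,y)$ and $x':=X(t,z)$. The function $s\mapsto|X(s,y)-X(s,z)|-\ell(s)$ is non-negative and vanishes at $s=t$. Its derivative therefore vanishes there, that is,
\[
\ell'(t)=\big(\bv(t,x)-\bv(t,x')\big)\cdot\frac{x-x'}{|x-x'|}\,.
\]
The right-hand side does not change if we subtract a rigid field from $\bv(t)$. Both $x$ and $x'$ lie in the closure of $B=B_{\ell(t)}(x)$. Thus Lemma~\ref{lem:korn}\,(ii) and \eqref{inball} yield
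\[
\frac{|\ell'(t)|}{\ell(t)}\le c\,\Big(1+\fint_Bu(t)\,dx\Big)^{1/d}\le c+c\,\big(Mu(t)\big)^{1/d}(X(t,y))\,.
\]
We integrate in $t$ and $y$. Since the flow preserves measure, \eqref{kolm} and \eqref{K} give
\begin{equation}\label{log}
\int_{F_0}\max_{t\in\overline I}\Big|\log\frac{\delta(t,X(t,y))}{\dist(y,Z_0)}\Big|\,dy\le c\int_I1+\|u(t)\|_{L^1}^{1/d}\,dt\le\frac C2\,.
\end{equation}
If $\delta(t,X(t,y))<r$ and $\dist(y,Z_0)\ge\sqrt r$, the integrand on the left is at least $\frac12|\log r|$. Hence \eqref{layer} follows from Chebyshev's inequality and the invariance of the measure. Since $\dist(\cdot,Z_0)>0$ in $F_0$, we have $\omega(r)\to0$.

Next, fix $x\in\overline\Omega$ and let $\lambda(t):=\delta(t,x)\le\operatorname{diam}\Omega$. For a.e.~$t$ with $\lambda(t)>0$, the argument used for $\ell$ shows that $|\lambda'(t)|\le\max_{\overline B}|\bv(t)|$, where $B=B_{\lambda(t)}(x)$. Rigid fields satisfy $\max_{\overline B}|\br|\le c\fint_B|\br|\,dx$. Therefore Lemma~\ref{lem:korn}\,(ii) and \eqref{inball} imply
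\[
|\lambda'(t)|\le c\fint_B|\bv(t)|\,dx+c\max_{\overline B}|\bv(t)-\br|\le cK\lambda(t)^{-d/2}+c\,\big(1+\|u(t)\|_{L^1}\big)^{1/d}\,.
\]
Thus the derivative of $\lambda^{1+d/2}$ is bounded in $L^d(I)$, which gives \eqref{holder}.
\end{proof}

\begin{corollary}\label{cor:dist}
Let \eqref{growth} hold and let $\bv^n\in L^2(I;V)$, $n\in\mathbb N$, satisfy \eqref{K} with the same $K$. Then there are compact sets $Z(t)\subseteq\overline\Omega$, continuous in $t\in\overline I$ with respect to the Hausdorff distance, with $Z(0)=Z_0$ and the following properties. The function $\delta(t,x):=\dist(x,Z(t))$ satisfies \eqref{layer}, and with $\rho(t):=\chi_{\Omega\setminus Z(t)}$ we have for a subsequence
\[
\delta[\bv^n]\to\delta\ \text{ uniformly in }\overline I\times\R^d\,,\qquad\rho[\bv^n]\to\rho\ \text{ in }C^0(\overline I;L^2(\Omega))\,.
\]
\end{corollary}

\begin{proof}
The Hausdorff distance of two compact subsets of $\overline\Omega$ equals the supremum of the difference of their distance functions, taken over $\overline\Omega$ or over $\R^d$. The non-empty compact subsets of $\overline\Omega$ form a compact metric space. Hence \eqref{holder} and the Arzel\`a--Ascoli theorem yield the sets $Z(t)$ and the uniform convergence of $\delta^n:=\delta[\bv^n]$. If $0<\delta(t,x)<r$, then $0<\delta^n(t,x)<r$ for large $n$. So $\delta$ satisfies \eqref{layer} by Fatou's lemma. As soon as $\sup|\delta^n-\delta|<r$, the functions $\rho[\bv^n](t)$ and $\rho(t)$ can differ only where $0<\delta^n(t)<r$ or $0<\delta(t)<r$. This subset of $\Omega$ has measure at most $2\omega(r)$ for every $t$.
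\end{proof}

\section{Two weak stability lemmas}\label{sec:stab}

The first lemma concerns the kinetic energy. Its proof follows Lions' argument with the solenoidal part of the momentum (cf.~\cite[Ch.~2]{Li}), but it requires no bound for derivatives of the velocity.

\begin{lemma}\label{lem:kin}
Let $\varrho^n\ge0$ be bounded in $L^\infty(Q)$, let $\varrho^n\to\varrho$ in $L^2(Q)$ and let $\bv^n\wto\bv$ in $L^2(I;H)$. Assume the following.
\begin{enumerate}
\item[\rm(i)] There is a sequence $(\bw_k)$ with dense span in $H$ such that for each $k$ the functions $t\mapsto\langle\varrho^n\bv^n(t),\bw_k\rangle$, $n\ge k$, are bounded in $W^{1,1}(I)$.
\item[\rm(ii)] For each $\gamma>0$ there is a bounded sequence $(\bb^n)$ in $L^2(I;W^{1,2}(\R^d))$ with $\limsup_{n\to\infty}\|\varrho^n\bv^n-\bb^n\|_{L^2(Q)}\le\gamma$.
\end{enumerate}
Then $\sqrt{\varrho^n}\,\bv^n\to\sqrt\varrho\,\bv$ in $L^2(Q)$.
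\end{lemma}

\begin{proof}
Clearly $\varrho^n\bv^n\wto\varrho\bv$ and $\sqrt{\varrho^n}\,\bv^n\wto\sqrt\varrho\,\bv$ in $L^2(Q)$. Let $P$ and $P_N$ be the orthogonal projections of $L^2(\Omega)^d$ onto $H$ and onto the span of $\bw_1,\dots,\bw_N$. By (i) we have $P_N(\varrho^n\bv^n)\to P_N(\varrho\bv)$ in $L^2(Q)$ for each $N$. The restriction map from $W^{1,2}(\R^d)$ to $L^2(\Omega)$ is compact. Hence $P-P_N$ tends to zero in the operator norm between these spaces, and (ii) gives
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\|(P-P_N)(\varrho^n\bv^n)\|_{L^2(Q)}=0\,.
\]
Thus $P(\varrho^n\bv^n)\to P(\varrho\bv)$ in $L^2(Q)$, and
\[
\int_Q\varrho^n|\bv^n|^2\,dx\,dt=\int_QP(\varrho^n\bv^n)\cdot\bv^n\,dx\,dt\to\int_Q\varrho|\bv|^2\,dx\,dt\,.\qedhere
\]
\end{proof}

The second lemma concerns the stress in a cylinder which is filled with liquid.

\begin{lemma}\label{lem:stress}
Let \eqref{growth} hold, let $Q':=J\times B$ with a bounded open interval $J$ and a ball $B$, and let $0<\eps_n\to0$. Let $\bv^n\in L^2(J;W^{m,2}(B))$ be solenoidal, let $\bg^n\in L^2(Q')$, and assume that
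\begin{equation}\label{locbound}
\|\bv^n\|_{L^\infty(J;L^2(B))}+\int_{Q'}\Phi(|\bD\bv^n|)+\eps_n|\nabla^m\bv^n|^2+|\bg^n|^2\,dx\,dt\le K\,.
\end{equation}
Set $\bT^n:=\bS(\bD\bv^n)-(1+\eps_n)\bv^n\otimes\bv^n$ and suppose that
\begin{equation}\label{loceq}
\int_{Q'}-(1+\eps_n)\bv^n\cdot\partial_t\bphi+\bT^n:\bD\bphi+\eps_n\nabla^m\bv^n\cdot\nabla^m\bphi-\bg^n\cdot\bphi\,dx\,dt=0
\end{equation}
for all solenoidal $\bphi\in C_0^\infty(Q')^d$. If $\bv^n\to\bv$ in $L^2(Q')$, then $\bD\bv^n\to\bD\bv$ a.e.~in $Q'$ for a subsequence.
\end{lemma}

\begin{proof}
By Korn's inequality, $(\bv^n)$ is bounded in $L^p(J;W^{1,p}(B))$, and by parabolic interpolation it is bounded in $L^{p(d+2)/d}(Q')$. Fix $q\in(p,p\frac{d+2}d)$. Then $\bv^n\to\bv$ in $L^q(Q')$. Since $p\frac{d+2}d\ge4$, the products $\bv^n\otimes\bv^n$ are bounded in $L^2(Q')$. By \eqref{growth} we have $\Phi^*(s)/s^2\to0$ as $s\to\infty$. Hence Vitali's theorem gives
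\begin{equation}\label{conv}
\bv^n\otimes\bv^n\to\bv\otimes\bv\qquad\text{in }L^{\Phi^*}(Q')\,.
\end{equation}
In view of \eqref{dual} we may assume that $\bD\bv^n\wto\bD\bv$ in $L^\Phi(Q')$, $\bS(\bD\bv^n)\wto\widehat\bS$ in $L^{\Phi^*}(Q')$ and $\bg^n\wto\bg$ in $L^2(Q')$. Then $\bv$, $\bT:=\widehat\bS-\bv\otimes\bv$ and $\bg$ satisfy \eqref{loceq} with $0$ in place of $\eps_n$.

Let $\zeta\in C_0^\infty(B)$ and $0\le\tau\in C_0^\infty(J)$, and let $L$ be the operator from Lemma~\ref{lem:L}. Put $R\bw:=\bD L\bw-\zeta^2\bD\bw$. By \eqref{Lest} we have $\|R\bw\|_{L^q(B)}\le c\,\|\bw\|_{L^q(B)}$ for solenoidal $\bw$. Hence
\begin{equation}\label{Rconv}
R\bv^n\to R\bv\qquad\text{in }L^q(Q')\subseteq L^\Phi(Q')\,.
\end{equation}
In particular, $\bD L\bv^n$ and $\bD L\bv$ belong to $L^\Phi(Q')$. Also $L\bv^n\in L^2(J;W^{m,2}(B))$.

Let the subscript $h$ denote mollification in time with an even kernel. For small $h$ the field $\bphi:=(\tau L\bv^n_h)_h$ is solenoidal and compactly supported in $Q'$. A further mollification in space shows that it is admissible in \eqref{loceq}. Since $L$ is symmetric,
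\[
-\int_J\langle\bv^n,\partial_t\bphi\rangle\,dt=-\int_J\langle\bv^n_h,\partial_t(\tau L\bv_h^n)\rangle\,dt=-\frac12\int_J\tau'\langle\bv_h^n,L\bv_h^n\rangle\,dt\,.
\]
Letting $h\to0$, we obtain the local energy identity
\begin{equation}\label{locen}
\begin{aligned}
&\int_{Q'}\tau\,\bT^n:(\zeta^2\bD\bv^n+R\bv^n)+\eps_n\tau\,\nabla^m\bv^n\cdot\nabla^mL\bv^n\,dx\,dt\\
&\qquad=\int_J\frac{1+\eps_n}2\,\tau'\langle\bv^n,L\bv^n\rangle+\tau\langle\bg^n,L\bv^n\rangle\,dt\,.
\end{aligned}
\end{equation}
The same argument proves \eqref{locen} for $(\bv,\bT,\bg)$ with $0$ in place of $\eps_n$. The right-hand side of \eqref{locen} converges to the right-hand side of this limit identity.

By \eqref{Lest} with $k=m-1$, the $L^2(B)$-norm of $\nabla^mL\bv^n-\zeta^2\nabla^m\bv^n$ is at most $c\,\|\bv^n\|_{W^{m-1,2}(B)}$. Interpolation and \eqref{locbound} therefore give
\[
\eps_n\int_{Q'}\tau\,\nabla^m\bv^n\cdot\nabla^mL\bv^n\,dx\,dt\ge-c\,\eps_n\|\bv^n\|_{L^2(J;W^{m,2}(B))}^{2-\frac1m}\|\bv^n\|_{L^2(Q')}^{\frac1m}\ge-c\,\eps_n^{\frac1{2m}}\,.
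\]
We compare the two identities and use \eqref{conv} and \eqref{Rconv}. This yields
\[
\limsup_{n\to\infty}\int_{Q'}\tau\zeta^2\,\bS(\bD\bv^n):\bD\bv^n\,dx\,dt\le\int_{Q'}\tau\zeta^2\,\widehat\bS:\bD\bv\,dx\,dt\,.
\]
As $\tau$ and $\zeta$ are arbitrary, the non-negative functions $(\bS(\bD\bv^n)-\bS(\bD\bv)):(\bD\bv^n-\bD\bv)$ tend to zero in $L^1_{\mathrm{loc}}(Q')$, and a.e.~for a subsequence. For a continuous, strictly monotone $\bS$ this implies $\bD\bv^n\to\bD\bv$ a.e.~(cf.~\cite[Lem.~6]{DMM}).
\end{proof}

\section{Existence theorem for the free boundary problem}\label{sec:fb}

We can now state our first main result. It allows a vacuum of positive measure and an initial surface without any regularity.

\begin{theorem}\label{thm:fb}
Let $\Omega\subseteq\R^d$, $d\ge2$, be a bounded domain. Let Assumption~\ref{ass} hold with \eqref{growth}, $\mu(0)=0$, $\mu(1)=1$ and $r_0,r_1>0$. Let $\rho_0=\chi_{F_0}$ with an open set $F_0\subsetneq\Omega$. Then \eqref{sys} has a weak solution $(\rho,\bv)$ with the following properties.
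\begin{enumerate}
\item[\rm(i)] For all $t\in\overline I$ we have $\rho(t)=\chi_{\Omega\setminus Z(t)}$ and $|\Omega\setminus Z(t)|=|F_0|$. The sets $Z(t)\subseteq\overline\Omega$ are compact and continuous in $t$ with respect to the Hausdorff distance.
\item[\rm(ii)] The function $\delta(t,x):=\dist(x,Z(t))$ satisfies \eqref{layer}.
\item[\rm(iii)] One can take $U=\{(t,x)\in I\times\R^d\mid x\notin Z(t)\}$ in Definition~\ref{def}, and $\nabla\bv\in L^p_{\mathrm{loc}}(U)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:fb}
(i) The test functions in \eqref{weak} need not vanish near the free surface. If the surface is smooth and $\bv$ is smooth on either side, the weak formulation has the following meaning. The momentum equation holds with $\rho=\mu=1$ in the liquid, and Darcy's law $r_0\bv+\nabla\pi=\mathbf 0$ holds in the vacuum. The surface, with normal $\mathbf n$, moves with the common normal velocity of both sides, and
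\[
\bS(\bD\bv)\mathbf n=(\pi_{\mathrm{liquid}}-\pi_{\mathrm{vacuum}})\,\mathbf n\,.
\]
The tangential velocity may jump. For $r_0=0$ the exterior pressure would be locally constant, which is the classical free surface condition. Since $U$ extends across $\partial\Omega$, assertion (iii) expresses the no-slip condition on the wetted part of the wall.

(ii) Friction enters the proof only in Step~2. There $r_0>0$ bounds the velocity in the vacuum, and $r_1>0$ prevents the kinetic energy from concentrating near the free surface. The function $\omega$ in \eqref{layer} does not depend on $r_0$ and $r_1$.

(iii) Condition \eqref{growth} restricts $\bS$ only at infinity. Thus $\bS$ may be Newtonian on any prescribed bounded range of shear rates.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:fb}]
\textbf{1. Regularized problem and energy estimate:}\\
This step uses only Assumption~\ref{ass}, and it will be needed again in Section~\ref{sec:newton}. Let $\eps\in(0,1]$. We claim that there is $\bv\in L^\infty(I;H)\cap L^2(I;V)$ such that $\rho:=\rho[\bv]$ and $\varrho:=\rho+\eps$ satisfy
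\begin{equation}\label{app}
\begin{aligned}
&\int_Q-\varrho\bv\cdot\partial_t\bphi+\big(\mu(\rho)\bS(\bD\bv)-\varrho\bv\otimes\bv\big):\bD\bphi+\eps\nabla^m\bv\cdot\nabla^m\bphi\,dx\,dt\\
&\qquad=\int_Q\big(\rho\ff-r_0\bv-r_1\rho|\bv|\bv\big)\cdot\bphi\,dx\,dt+\langle(\rho_0+\eps)\bv_0,\bphi(0)\rangle
\end{aligned}
\end{equation}
for all $\bphi$ as in \eqref{weak} and, for a.e.~$t\in I$,
\begin{equation}\label{appen}
\begin{aligned}
&\frac12\int_\Omega(\varrho|\bv|^2)(t)\,dx+\int_0^t\!\!\int_\Omega\mu(\rho)\bS(\bD\bv):\bD\bv+\eps|\nabla^m\bv|^2+r_0|\bv|^2+r_1\rho|\bv|^3\,dx\,ds\\
&\qquad\le\frac12\int_\Omega(\rho_0+\eps)|\bv_0|^2\,dx+\int_0^t\langle\rho\ff,\bv\rangle\,ds\,.
\end{aligned}
\end{equation}

We use the usual semi-Galerkin method (cf.~\cite{Si}). Let $(\bw_k)\subseteq C^\infty_{0,\mathrm{div}}(\Omega)$ be linearly independent with dense span in $V$, and let $V_N$ be the span of $\bw_1,\dots,\bw_N$. Given $\bz\in C^0(\overline I;V_N)$, put $\rho:=\rho[\bz]$ and $\varrho:=\rho+\eps$. We look for $\bv\in W^{1,2}(I;V_N)$ with $\langle\varrho(0)(\bv(0)-\bv_0),\bw\rangle=0$ and
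\begin{align*}
&\langle\varrho(\partial_t\bv+(\nabla\bv)\bz),\bw\rangle+\langle\mu(\rho)\bS(\bD\bv),\bD\bw\rangle+\eps\langle\nabla^m\bv,\nabla^m\bw\rangle\\
&\qquad=\langle\rho\ff-r_0\bv-r_1\rho|\bv|\bv,\bw\rangle
\end{align*}
for all $\bw\in V_N$. This is an ordinary differential equation with a uniformly positive mass matrix. For $\bw=\bv$ the first term equals $\frac12\frac d{dt}\int_\Omega\varrho|\bv|^2\,dx$. Hence \eqref{appen} holds, the solution exists on $\overline I$, and it lies in a ball of $C^0(\overline I;V_N)$ which does not depend on $\bz$. The same computation for a difference of solutions proves uniqueness, since the nonlinear terms are monotone. On that ball the map $\bz\mapsto\bv$ has bounded range in $W^{1,2}(I;V_N)$. It is continuous by \eqref{flowcont} and uniqueness. Schauder's theorem yields a fixed point $\bv^N$. It satisfies \eqref{appen}, and \eqref{app} for test functions with values in $V_N$.

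For a subsequence, $\bv^N\wto\bv$ in $L^2(I;V)$. By \eqref{flowcont}, $\varrho^N:=\rho[\bv^N]+\eps$ converges to $\varrho:=\rho[\bv]+\eps$ in $C^0(\overline I;L^2(\Omega))$. We apply Lemma~\ref{lem:kin}. Hypothesis (i) follows from \eqref{app} and \eqref{appen}. Since $(\bv^N)$ is bounded in $L^2(I;W^{1,\infty}(\R^d))$, hypothesis (ii) holds with $\bb^N:=\sigma\bv^N$, where $\sigma\in C_0^\infty(\R\times\R^d)$ is close to $\varrho$ in $C^0(\overline I;L^2(\Omega))$. As $\varrho^N\ge\eps$, we obtain $\bv^N\to\bv$ in $L^2(Q)$, and by interpolation in $L^2(I;W^{1,2}(\R^d))$. The stresses $\mu(\rho[\bv^N])\bS(\bD\bv^N)$ are bounded in $L^{\Phi^*}(Q)$ by (S.3) and \eqref{dual}. Now Vitali's theorem gives \eqref{app}, and lower semicontinuity gives \eqref{appen}. This proves the claim.

We denote the solution for $\eps=\eps_n:=\frac1n$ by $\bv^n$ and set $\rho^n:=\rho[\bv^n]$, $\varrho^n:=\rho^n+\eps_n$. From \eqref{appen}, (S.3) and Gronwall's lemma we get
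\begin{equation}\label{apri}
\begin{aligned}
&\|\sqrt{\varrho^n}\,\bv^n\|_{L^\infty(I;L^2(\Omega))}+\int_Q\mu(\rho^n)\Phi(|\bD\bv^n|)+\eps_n|\nabla^m\bv^n|^2\,dx\,dt\\
&\qquad+\int_Qr_0|\bv^n|^2+r_1\rho^n|\bv^n|^3\,dx\,dt\le K
\end{aligned}
\end{equation}
with $K$ independent of $n$, $r_0$ and $r_1$. By \eqref{dual}, the stresses $\mu(\rho^n)\bS(\bD\bv^n)$ are bounded in $L^{\Phi^*}(Q)$. Hence \eqref{app} shows that $(\varrho^n,\bv^n)$ satisfies hypothesis (i) of Lemma~\ref{lem:kin}.

\medskip
\textbf{2. Convergence of the density and of the kinetic energy:}\\
From now on we use all assumptions of the theorem, so that $\mu(\rho^n)=\rho^n\in\{0,1\}$. By \eqref{apri}, Corollary~\ref{cor:dist} applies. It provides $Z(t)$, $\delta$ and $\rho$ with the properties (i) and (ii). Since $r_0>0$, we have for a subsequence, with $\delta^n:=\delta[\bv^n]$,
\begin{equation}\label{c1}
\rho^n\to\rho\ \text{ in }C^0(\overline I;L^2(\Omega))\,,\qquad\bv^n\wto\bv\ \text{ in }L^2(I;H)\,,
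\end{equation}
and $\delta^n\to\delta$ uniformly.

We verify hypothesis (ii) of Lemma~\ref{lem:kin}. For $r\in(0,1)$ let
\[
\bb^n:=\min\{1,\delta^n/r\}\,\bv^n\,.
\]
This field has compact support in space and $|\bD\bb^n|\le\rho^n|\bD\bv^n|+r^{-1}|\bv^n|$. By \eqref{apri} and Korn's inequality on $\R^d$, it is bounded in $L^2(I;W^{1,2}(\R^d))$ for fixed $r$. It differs from $\rho^n\bv^n$ only where $0<\delta^n<r$. Thus \eqref{layer} and H\"older's inequality give
\[
\|\varrho^n\bv^n-\bb^n\|_{L^2(Q)}\le\eps_n\|\bv^n\|_{L^2(Q)}+\big(T\omega(r)\big)^{1/6}\|\rho^n\bv^n\|_{L^3(Q)}\,.
\]
The last norm is bounded because $r_1>0$, and $\omega(r)\to0$ as $r\to0$. Hence Lemma~\ref{lem:kin} yields
\begin{equation}\label{c2}
\sqrt{\varrho^n}\,\bv^n\to\sqrt\rho\,\bv\qquad\text{in }L^2(Q)\,.
\end{equation}

\medskip
\textbf{3. Convergence of the stress:}\\
We prove a.e.~convergence locally in the open set where the weight is positive and then use equi-integrability. This scheme is used in \cite{KR} for steady flows with a given smooth weight.

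The set $U=\{(t,x)\in I\times\R^d\mid\delta(t,x)>0\}$ is open. Let $Q'=J\times B\subset\subset U$ be a cylinder. For large $n$ we have $\delta^n>0$ in $Q'$, and hence $\rho^n=1$ in $Q'\cap Q$. By \eqref{apri} and Korn's inequality in $B$, the sequence $(\bv^n)$ is bounded in $L^p(J;W^{1,p}(B))$. Thus $\nabla\bv\in L^p_{\mathrm{loc}}(U)$.

Now let $Q'\subset\subset U\cap Q$. For large $n$, equation \eqref{app} reduces in $Q'$ to \eqref{loceq} with $\bg^n:=\ff-r_0\bv^n-r_1|\bv^n|\bv^n$. By parabolic interpolation $(\bv^n)$ is bounded in $L^4(Q')$, so \eqref{locbound} holds. Moreover, $\bv^n\to\bv$ in $L^2(Q')$ by \eqref{c2}. Hence Lemma~\ref{lem:stress} applies. We cover $U\cap Q$ by countably many such cylinders and obtain a diagonal subsequence with $\bD\bv^n\to\bD\bv$ a.e.~in $U\cap Q$. The measure of the set $\{\rho^n=1\}\setminus U$ tends to zero by \eqref{c1}. Therefore $\rho^n\bS(\bD\bv^n)\to\rho\,\bS(\bD\bv)$ in measure on $Q$. These functions are bounded in $L^{\Phi^*}(Q)$, and Vitali's theorem gives convergence in $L^1(Q)$. In particular,
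\begin{equation}\label{c3}
\mu(\rho^n)\bS(\bD\bv^n)\wto\mu(\rho)\bS(\bD\bv)\qquad\text{in }L^1(Q)\,.
\end{equation}
By Fatou's lemma we have $\mu(\rho)\Phi(|\bD\bv|)\in L^1(Q\cap U)$ and, for all $t\in I$,
\begin{equation}\label{c4}
\int_0^t\!\!\int_\Omega\mu(\rho)\bS(\bD\bv):\bD\bv\,dx\,ds\le\liminf_{n\to\infty}\int_0^t\!\!\int_\Omega\mu(\rho^n)\bS(\bD\bv^n):\bD\bv^n\,dx\,ds\,.
\end{equation}

\medskip
\textbf{4. Passage to the limit in the equations:}\\
This step uses only \eqref{apri}--\eqref{c4}. By \eqref{c1}, both $\rho^n\bv^n$ and $\varrho^n\bv^n$ converge weakly in $L^2(Q)$ to $\rho\bv$. This gives the continuity equation. Since $|\sqrt{\varrho^n}-\sqrt{\rho^n}|\le\sqrt{\eps_n}$, \eqref{c2} remains true with $\rho^n$ in place of $\varrho^n$. Hence
\[
\varrho^n\bv^n\otimes\bv^n\to\rho\bv\otimes\bv\,,\qquad\rho^n|\bv^n|\bv^n\to\rho|\bv|\bv\qquad\text{in }L^1(Q)\,.
\]
Moreover, $\eps_n\nabla^m\bv^n\to\mathbf 0$ in $L^2(Q)$ by \eqref{apri}. Together with \eqref{c3}, this turns \eqref{app} into \eqref{weak}. For a subsequence, the kinetic energy in \eqref{appen} converges for a.e.~$t$ by \eqref{c2}. The friction terms are lower semicontinuous, because $(\rho^n)^{1/3}\bv^n\wto\rho^{1/3}\bv$ in $L^2(Q)$. With \eqref{c4} we obtain \eqref{energy}, and in particular $\sqrt\rho\,\bv\in L^\infty(I;L^2(\Omega))$.
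\end{proof}

\section{Newtonian fluids}\label{sec:newton}

Lemma~\ref{lem:korn}\,(ii) fails for $\Phi(s)=s^2$, so Section~\ref{sec:vac} does not apply to Newtonian fluids. For them we use instead that the flow preserves the distribution function of the viscosity. The resulting integrability condition is of the kind known from non-uniformly elliptic equations (cf.~\cite{Tr}).

\begin{theorem}\label{thm:newton}
Let $\Omega\subseteq\R^d$, $d\ge2$, be a bounded domain. Let Assumption~\ref{ass} hold with $\bS(\bD)=\bD$, where $r_0=r_1=0$ is allowed, and let
\begin{equation}\label{moment}
1/\mu(\rho_0)\in L^{d/2}(\Omega)\,.
\end{equation}
Then \eqref{sys} has a weak solution with $U=I\times\R^d$ and $\bD\bv\in L^2(I;L^{2d/(d+2)}(\R^d))$. For every $t\in\overline I$, the density $\rho(t)$ has the same distribution function as $\rho_0$.
\end{theorem}

\begin{remark}
(i) Let $\mu(\rho)=\rho^\alpha$ and $\rho_0\ge c\dist(\cdot,\Sigma)^k$, where $\Sigma$ is a compact submanifold of codimension $j$. Then \eqref{moment} holds if $\alpha k<2j/d$. For $0<\alpha<1$ this includes all smooth densities whose zeros are non-degenerate minima.

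(ii) Below the exponent $\frac d2$ the dissipation gives no compactness of the kinetic energy. Let $\mu(\rho)=\rho$, and let $\bw\in C^\infty_{0,\mathrm{div}}(B_2(0))$ be a non-zero constant in $B_1(0)$. Take disjoint balls $B_{2s_k}(x_k)\subseteq\Omega$ with $s_k\le2^{-k}$. Let $\rho_0=s_k^2$ in $B_{2s_k}(x_k)\setminus B_{s_k}(x_k)$ and $\rho_0=1$ elsewhere. Then $1/\rho_0\in L^q(\Omega)$ for all $q<\frac d2$. The fields $\bw^k:=s_k^{-d/2}\bw((\cdot-x_k)/s_k)$ tend to zero weakly in $L^2(\Omega)$ and $\int_\Omega\rho_0|\bD\bw^k|^2\,dx$ is constant, but $\int_\Omega\rho_0|\bw^k|^2\,dx\ge c>0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
Let $(\rho^n,\bv^n)$ be the approximations from Step~1 of the proof of Theorem~\ref{thm:fb}. We set $\mu^n:=\mu(\rho^n)$ and $q:=\frac{2d}{d+2}$. By Step~4 of that proof, the equations and the energy inequality follow once we have shown \eqref{c1}--\eqref{c4}.

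\medskip
\textbf{1. Estimates for the velocity:}\\
Let $\beta(s)$ be the supremum of $\|\mu(\rho_0)^{-1/2}\|_{L^d(E)}$ over all measurable $E\subseteq\Omega$ with $|E|\le s$. By \eqref{moment}, $\beta$ is bounded and $\beta(s)\to0$ as $s\to0$. Since the flow preserves measure and $\frac1q=\frac12+\frac1d$, H\"older's inequality gives
\begin{equation}\label{Dq}
\|\bD\bv^n(t)\|_{L^q(E)}\le\beta(|E|)\,\|(\sqrt{\mu^n}\,\bD\bv^n)(t)\|_{L^2(E\cap\Omega)}
\end{equation}
for all measurable $E\subseteq\R^d$. Thus $(\bD\bv^n)$ is bounded in $L^2(I;L^q(\R^d))$ by \eqref{apri}. We apply Lemma~\ref{lem:korn}\,(i) in the double of a ball containing $\Omega$. The rigid field is controlled there because $\bv^n=\mathbf 0$ outside of $\Omega$. Hence $(\bv^n)$ is bounded in $L^2(I;H)$. The functions $1/\mu^n$ have a common distribution function on $Q$ and belong to $L^1(Q)$. By the Cauchy--Schwarz inequality, $(\bD\bv^n)$ is therefore equi-integrable. For a subsequence we obtain
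\begin{equation}\label{Dweak}
\bv^n\wto\bv\ \text{ in }L^2(I;H)\,,\qquad\bD\bv^n\wto\bD\bv\ \text{ in }L^1(I\times\R^d)\,,
\end{equation}
and $\bD\bv\in L^2(I;L^q(\R^d))$ by lower semicontinuity.

Let $J_h$ be the convolution in space with $h^{-d}\eta(\cdot/h)$, where $\eta\in C_0^\infty(B_1(0))$ is radial, non-negative and has integral one. It reproduces rigid fields. For every ball $B$ of radius $h$, Lemma~\ref{lem:korn}\,(i) thus gives $\|\bv^n-J_h\bv^n\|_{L^2(B)}\le c\,\|\bD\bv^n\|_{L^q(2B)}$. We use \eqref{Dq}, square, sum over a covering with bounded overlap and integrate in time. The result is
\begin{equation}\label{moll}
\|\bv^n-J_h\bv^n\|_{L^2(I\times\R^d)}\le c\,\beta(ch^d)\qquad\text{for all }n\,.
\end{equation}

\medskip
\textbf{2. Convergence of the density:}\\
The sequence $(\rho^n)$ is bounded in $L^\infty$, and $(\partial_t\rho^n)$ is bounded in $L^2(I;W^{-1,2}(\R^d))$. Hence, for a subsequence, there is a weakly continuous $\rho:\overline I\to L^2(\Omega)$ with $\rho^n(t_n)\wto\rho(t)$ whenever $t_n\to t$. For every test field $\bphi$ we have $J_h(\rho^n\bphi)\to J_h(\rho\bphi)$ in $L^2(I\times\R^d)$ by dominated convergence. Together with \eqref{Dweak} and \eqref{moll}, this shows that $\rho^n\bv^n\wto\rho\bv$. So $\rho$ solves the continuity equation in $I\times\R^d$ with $\rho(0)=\rho_0$.

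Next we use the commutator argument of \cite{DL}, in the form of \cite{CP} which involves only the symmetric gradient. We have $\partial_tJ_h\rho+\bv\cdot\nabla J_h\rho=e_h$, where
\begin{align*}
e_h(t,x)&=\int_{\R^d}\rho(t,x-hz)\,\frac{\bv(t,x)-\bv(t,x-hz)}h\cdot\nabla\eta(z)\,dz\\
&=\int_{\R^d}\int_0^1\rho(t,x-hz)\,\bD\bv(t,x-shz):\big(z\otimes\nabla\eta(z)\big)\,ds\,dz\,,
\end{align*}
because $\nabla\eta(z)$ is parallel to $z$. Since $\rho\in L^\infty$ and $\bD\bv\in L^1$, it follows that $e_h\to-\rho\Div\bv=0$ in $L^1(I\times\R^d)$ as $h\to0$. We multiply the equation by $J_h\rho$, integrate and let $h\to0$. This gives $\|\rho(t)\|_{L^2}=\|\rho_0\|_{L^2}$ for all $t$. The same identity holds for $\rho^n$. Hence the convergence $\rho^n(t_n)\to\rho(t)$ is strong in $L^2(\Omega)$. This proves \eqref{c1} and the assertion on the distribution function.

\medskip
\textbf{3. Convergence of the kinetic energy and of the stress:}\\
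For $h>0$ and $\sigma\in C_0^\infty(\R\times\R^d)$, the fields $\bb^n:=\sigma J_h\bv^n$ are bounded in $L^2(I;W^{1,2}(\R^d))$. By \eqref{moll} and \eqref{c1},
\[
\limsup_{n\to\infty}\|\varrho^n\bv^n-\bb^n\|_{L^2(Q)}\le c\,\beta(ch^d)+c\,h^{-d/2}\|\rho-\sigma\|_{C^0(\overline I;L^2(\Omega))}\,.
\]
The right-hand side becomes arbitrarily small if we choose first $h$ and then $\sigma$. Thus Lemma~\ref{lem:kin} yields \eqref{c2}. Finally, $\sqrt{\mu^n}\to\sqrt{\mu(\rho)}$ boundedly and in measure. By \eqref{Dweak}, the equi-integrability of $(\bD\bv^n)$ and \eqref{apri}, we conclude that $\sqrt{\mu^n}\,\bD\bv^n\wto\sqrt{\mu(\rho)}\,\bD\bv$ in $L^2(Q)$. This implies \eqref{c3} and \eqref{c4}.
\end{proof}

\end{document}
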